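\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{repMCS}{Theorem \ref{thm:MCS}}
\newtheorem*{repGF}{Theorems \ref{thm:d2}, \ref{thm:inv} and \ref{thm:indep}}
\newtheorem*{repCE}{Theorem \ref{thm:CE}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\al}{\mathrm{al}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A DGA from difference flow trees]{A DGA for Legendrian submanifolds from difference flow trees}
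\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a generating family of a closed Legendrian submanifold of a $1$-jet space we construct a differential graded algebra (DGA) that counts gradient flow trees of the difference function, as proposed by Sabloff and by Henry and Rutherford. Its stable tame isomorphism type is invariant under Legendrian isotopy and, for connected Legendrians, independent of the generating family. For links in $\R^3$ it is stable tame isomorphic to the Chekanov--Eliashberg DGA and, for nearly plat fronts, to the chord path DGA of the associated Morse complex sequence. We also prove that equivalent Morse complex sequences have tame isomorphic chord path DGAs, which extends a theorem of Henry and Rutherford about their linearized complexes.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a differential graded algebra (DGA), $(\A_F,d)$, attached to a generating family $F$ of a closed Legendrian submanifold $L\subset J^1M$. It is generated by the Reeb chords of $L$, and its differential counts trees of gradient trajectories of the difference function of $F$. Following a suggestion of Sabloff, Henry and Rutherford sketched such a DGA in \cite[Section 3]{HR} and left its existence open.

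For knots in $\R^3$ they developed a combinatorial substitute. A Morse complex sequence (MCS), $\C$, records how the fiberwise Morse complexes of a generating family change along the front, and a count of ``chord paths'' defines a DGA $\A_\C$. They proved that equivalent MCSs have isomorphic \emph{linearized} complexes \cite[Theorem 5.5]{HR}. They also proved that if $\C$ has a special form, called $A$-form, then $\A_\C$ is the Chekanov--Eliashberg DGA $(\A(L),\partial)$ in coordinates changed by an augmentation \cite[Theorem 7.3]{HR}.

We strengthen both results, and we carry out the geometric construction on which they were modeled. Coefficients are in $\Z_2$ throughout. We write $\cong$ for tame isomorphism and $\sim$ for stable tame isomorphism, in both cases by maps without constant terms. These relations therefore preserve the linearized homology together with its higher products.

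\begin{repMCS}
Every MCS $\C$ on a nearly plat front determines an augmentation $\epsilon_\C$ with $\A_\C\cong(\A(L),\partial^{\epsilon_\C})$. If $\C$ and $\C'$ are equivalent, then $\A_\C\cong\A_{\C'}$.
\end{repMCS}

Our main results concern the flow trees themselves. They hold in every dimension, for a class of ``controlled'' generating families that includes those which are linear at infinity.

\begin{repGF}
Let $F$ be a generic controlled generating family for $L$. For a generic metric, the count of flow trees defines a DGA $(\A_F,d)$ whose linearized homology is the generating family homology of $F$. Up to $\cong$, it is independent of the metric and depends only on the equivalence class of $F$. Up to $\sim$, it is unchanged when $F$ is carried along a Legendrian isotopy. If $L$ is connected and constant terms are allowed, its stable tame isomorphism type does not depend on $F$ at all.
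\end{repGF}

In $\R^3$ the three algebras agree. Here $\C(F,g)$ is the MCS formed by the fiberwise Morse complexes of $F$.

\begin{repCE}
Let $F$ be a generic linear at infinity generating family for a Legendrian link $L\subset\R^3$. Then $\A_F\sim(\A(L),\partial^\epsilon)$ for some augmentation $\epsilon$. If the front of $L$ is nearly plat, then $\A_F\sim\A_{\C(F,g)}$.
\end{repCE}

The existence of an augmentation with the same linearized homology is a theorem of Fuchs and Rutherford \cite{FR}. Myer \cite{Myer} used flow trees with one vertex to define a product on generating family cohomology in all dimensions, and proposed extending it to an $A_\infty$ structure. Tanaka and Traynor \cite{TT} lifted generating family homology to a spectrum. They wrote down the splitting map that we use in Section \ref{sec:inv}, and announced an $A_\infty$ structure based on it. On the combinatorial side, MCS classes correspond to homotopy classes of augmentations \cite{Henry,HR2}, and augmentations, MCSs and generating families have been related through categories of sheaves \cite{NRSSZ,Shende}.

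Several of our tools are adapted from elsewhere. The singular chain model is analogous to the string homology of \cite{CELN}, and allowable chains are borrowed from \cite{GM}. The matrices of Section \ref{sec:CE} are those of \cite{Sivek}. Proposition \ref{prop:sweep} is a version, with coefficients in a DGA, of the reduction to $A$-form in \cite{Henry}. The proof of Theorem \ref{thm:indep} imitates the use of the two-copy and its unit in \cite{NRSSZ}.

We do not compare $\A_F$ with the holomorphic curve DGA when $\dim L\geq2$. Also, Theorem \ref{thm:CE} is an isomorphism of algebras. It neither uses nor proves the bijection between trajectories and gradient staircases conjectured in \cite[Section 6]{HR}.

\subsection{Outline of the article}
Section \ref{sec:back} contains background and two algebraic lemmas. In Section \ref{sec:trees} we define $\A_F$ and prove that $d^2=0$. In Section \ref{sec:inv} we compare $\A_F$ with a DGA of singular chains and deduce its invariance. Section \ref{sec:MCS} introduces MCSs with coefficients in a DGA and proves Theorem \ref{thm:MCS}. In Section \ref{sec:knots} we build such a sequence from a generating family and prove Theorem \ref{thm:CE}.

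\section{Background}\label{sec:back}

\subsection{Free DGAs}
A \emph{free DGA} is the unital tensor algebra on finitely many $\Z$-graded generators, with a differential of degree $-1$. It is \emph{augmented} if the differential has no constant terms. An \emph{elementary automorphism} adds to one generator a polynomial in the others. A \emph{tame isomorphism} is a DGA isomorphism composed of elementary automorphisms and a relabeling of generators. A \emph{stabilization} adds generators $u,v$ with $du=v$, and the inclusion into it is a quasi-isomorphism \cite{Chekanov}.

For augmented free DGAs, $\A\cong\A'$ means that there is a tame isomorphism whose elementary factors have no constant terms, and $\A\sim\A'$ means that this holds after stabilizations. If $\epsilon$ is an augmentation of $(\A,\partial)$, the substitution $a\mapsto a+\epsilon(a)$ turns $\partial$ into a differential $\partial^\epsilon$ without constant terms. A tame isomorphism $\psi$ from $(\A,\partial)$ to an augmented DGA $\A'$ gives $(\A,\partial^\epsilon)\cong\A'$, where $\epsilon(a)$ is the constant term of $\psi(a)$. To see this, compose each elementary factor with suitable substitutions of this kind.

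\begin{lemma}\label{lem:layers}
Let the generators of an augmented free DGA $\A$ be divided into layers spanning $W_1,W_2,\dots$. Assume $dW_j\subset W_j+\A_{<j}$, where $\A_{<j}$ is generated by the earlier layers, so that each $W_j$ is a complex. Let $\A'$ be another such DGA. Let $f:\A\to\A'$ be a DGA map without constant terms such that $f(W_j)\subset W'_j+\A'_{<j}$ and each induced map $W_j\to W_j'$ is a quasi-isomorphism. Then $\A\sim\A'$. If all $W_j$ and $W_j'$ have zero differential, then $\A\cong\A'$.
\end{lemma}

\begin{proof}
In the last case $f$ is block triangular with invertible diagonal blocks, hence tame. In general, we claim that a block triangular change of generators makes $\A$ a stabilization of a DGA $\A^\circ$ whose layers have zero differential.

Suppose this is done below layer $j$. Choose a basis $u_i,v_i,h_k$ of $W_j$ in which the layer differential sends $u_i$ to $v_i$ and $h_k$ to $0$. Replace $v_i$ by $du_i$. The element $dh_k$ is a cycle of $\A_{<j}$, so $dh_k=z+dy$ with $z\in\A^\circ_{<j}$ and $y\in\A_{<j}$ without constant term. Replace $h_k$ by $h_k+y$. This proves the claim. Now apply the first case to $\A^\circ\to\A\to\A'\to\A'^\circ$.
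\end{proof}

A \emph{filtration} of a DGA $\B$ is an increasing family of subcomplexes $\B^c$, $c\in\R$, with $\B^c\B^{c'}\subset\B^{c+c'}$. In the next lemma the algebras are non-unital. We apply it to augmentation ideals.

\begin{lemma}\label{lem:lift}
Let $\A$ be the augmentation ideal of an augmented free DGA. Give its generators positive heights $h$, extended additively to words, such that every word in $da$ has height less than $h(a)$. Let $p:\widetilde\B\to\B$ be a filtered DGA map that is a quasi-isomorphism at every level. Let $\varphi:\A\to\B$ be a DGA map with $\varphi(a)\in\B^{h(a)}$. Then there are a DGA map $\tilde\varphi:\A\to\widetilde\B$ and a linear map $K:\A\to\B$, obeying the same bounds, with
\[
p\tilde\varphi+\varphi=dK+Kd,\qquad K(ab)=K(a)\varphi(b)+p\tilde\varphi(a)K(b).
\]
\end{lemma}

\begin{proof}
Induct on height. The pair $(\tilde\varphi(da),\varphi(a)+K(da))$ is a cycle in the acyclic mapping cone of $p$ at level $h(a)$. Let $(\tilde\varphi(a),K(a))$ be a primitive.
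\end{proof}

\subsection{Generating families}
Let $M$ be a complete Riemannian manifold of dimension $m\geq1$. A function $F:M\times\R^N\to\R$ is a \emph{generating family} for $L$ if $\partial_eF$ vanishes transversally and $(x,e)\mapsto(x,\partial_xF,F)$ maps its zero set diffeomorphically onto $L$. We always take $L$ closed and embedded. Put $f_x=F(x,\cdot)$.

We call $F$ \emph{controlled} if $\partial_xF$ is bounded and $|\partial_eF|$ is bounded away from zero outside a compact set. A \emph{controlled path} is a smooth path $F_t$ of generating families for which these bounds are uniform in $t$ and $\partial_tF$ is bounded. Two families are \emph{equivalent} if they are related by fiber-preserving diffeomorphisms and by stabilizations $F(x,e)+Q(v)$, with $Q$ a nondegenerate quadratic form.

A family is \emph{linear at infinity} if it equals a nonzero linear function of $e$ outside a compact set. We use the persistence theorem in the following form \cite{ST}. Let $M$ be closed, let $L_t$ be a Legendrian isotopy, and let $F$ be a linear at infinity family for $L_0$. Then there is a path $F_t$ of linear at infinity families for $L_t$, constant outside a compact set, with $F_0$ equivalent to $F$. For $M=\R^m$ we apply this over $S^m$ and restrict. The result is a controlled path of families that are linear for large $|e|$.

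The \emph{difference function} is
\[
w:X=M\times\R^N\times\R^N\to\R,\qquad w(x,e_1,e_2)=F(x,e_1)-F(x,e_2).
\]
Its critical points with positive value are the Reeb chords of $L$, and the critical value is the length. We call $F$ \emph{generic} if the chords are nondegenerate and lie over distinct points of $M$. This can be arranged by a small compactly supported perturbation. The degree of a chord is $|a|=\ind(a)-N-1$. We let $\rho>0$ denote a lower bound for the lengths.

A metric on $X$ is \emph{admissible} if it is complete and $|\nabla w|$ is bounded away from zero outside a compact set. For controlled $F$ the product metric is admissible.

\subsection{The Chekanov--Eliashberg DGA of a nearly plat front}\label{sec:CE}
A front is \emph{nearly plat} if it is a small perturbation of a plat whose cusps and crossings have distinct $x$-coordinates. Fix such a front, with a Maslov potential $\mu$. Let $x_-$ lie just right of the last left cusp, and $x_+$ just left of the first right cusp. Between them there are $2s$ strands, numbered from top to bottom.

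The crossings $q_1,\dots,q_r$, listed from left to right, cut $[x_-,x_+]$ into \emph{regions} $0,\dots,r$. When a crossing is under discussion, $k$ and $k+1$ denote its strands and $P$ denotes the matrix of the transposition $(k\ k{+}1)$. The right cusp $c_i$ joins strands $2i-1$ and $2i$. Let $Q(L)$ be the set of crossings and right cusps. The region \emph{belonging to} $q_t$ is region $t-1$, and the one belonging to $c_i$ is region $r$.

A $2s\times2s$ matrix $D$ over a DGA is \emph{flat} if it is strictly upper triangular, $|D_{ij}|=\mu_i-\mu_j-1$, and $dD=D^2$. A matrix $\Phi$ is \emph{unipotent} if it is upper triangular with ones on the diagonal and $|\Phi_{ij}|=\mu_i-\mu_j$. We write $\Phi:D\to D'$ if $d\Phi=D\Phi+\Phi D'$. Given $D$ and $\Phi$, this equation defines a flat matrix $D'=D\cdot\Phi$. On the superdiagonal,
\begin{equation}\label{eq:super}
(\Phi\Psi)_{k,k+1}=\Phi_{k,k+1}+\Psi_{k,k+1},\qquad d\Phi_{k,k+1}=D_{k,k+1}+D'_{k,k+1}.
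\end{equation}
We write $E_{ij}$ for the matrix units.

The algebra $\A(L)$ is free on $Q(L)$, and $\partial$ counts admissible disks \cite{Ng}. Let $(\Lambda_t)_{ij}$ count the left halves of disks whose right edge joins strands $i$ and $j$ in region $t$. At a crossing, a half disk either follows the strands or has a corner. Hence $\Lambda_0=\sum_iE_{2i-1,2i}$ and
\begin{equation}\label{eq:CE}
\begin{gathered}
\partial q_t=(\Lambda_{t-1})_{k,k+1},\qquad \Lambda_t=P\big(\Lambda_{t-1}\cdot(1+q_tE_{k,k+1})\big)P,\\
\partial c_i=1+(\Lambda_r)_{2i-1,2i}.
\end{gathered}
\end{equation}
The stable tame isomorphism type of $(\A(L),\partial)$ is a Legendrian isotopy invariant \cite{Chekanov,Ng}.

\section{Associating a DGA to a generating family}\label{sec:trees}

Fix a generic controlled family $F$ and an admissible metric $g$ on $X$.

\subsection{Spaces of flow trees}
Points $y_1,\dots,y_p\in X$ \emph{match} if $y_i=(x,e_{i-1},e_i)$ for some $x,e_0,\dots,e_p$. Their \emph{composite} is $(x,e_0,e_p)$, where $w$ takes the value $\sum w(y_i)$.

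Let $\tau$ be a rooted planar tree with $n\geq1$ leaves, oriented away from the root, in which each internal vertex has $p\geq2$ outgoing edges. Put $e(\tau)=\sum(p-2)$, summed over the internal vertices. Call $\tau$ \emph{binary} if $e(\tau)=0$.

\begin{definition}
A \emph{flow tree} of type $\tau$ from a chord $a$ to a word $b=b_1\cdots b_n$ assigns a trajectory of $-\nabla w$ to each edge. The root edge has domain $(-\infty,0]$ and starts at $a$. The $i$-th leaf has domain $[0,\infty)$ and converges to $b_i$. An internal edge has domain $[0,l]$ for some $l>0$. At each internal vertex, the initial points of the outgoing edges match, and their composite is the final point of the incoming edge.

For $n=1$, a flow tree is a nonconstant trajectory up to translation. We write $\M_\tau(a;b)$ for the space of flow trees.
\end{definition}

\begin{remark}
In \cite[Definition 3.1]{HR} each edge carries $n-1$ further fiber coordinates, which enter through quadratic forms. Give these the Euclidean metric. Each then either expands along a path from the root to a vertex or contracts along a branch leaving a vertex. So it is determined by the data above, and the two notions of tree agree.
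\end{remark}

We also need partial trees. For $n\geq2$, define $S_\tau(b)$ by letting the root edge have finite positive length and a free initial point. Define $T_\tau(b)$ by letting it have length zero. For $n=1$ put $S_\tau(b)=W^s(b)$. These spaces map to $X$ by evaluation at the initial point.

Thus $T_\tau(b)$ is the fiber product, over the matching condition, of the spaces $S$ of the subtrees at the top vertex. Moreover, $S_\tau(b)$ is open in $T_\tau(b)\times(0,\infty)$, and $\M_\tau(a;b)=W^u(a)\times_XT_\tau(b)$. We call $g$ \emph{regular} if all these fiber products are transverse and the Morse--Smale condition holds between chords.

Define the \emph{depth} of $S_\tau(b)$ to be $|b|+e(\tau)$, and that of $T_\tau(b)$ to be $|b|+e(\tau)+1$. Matching $p$ points has codimension $(p-1)(m+N)$. By induction, for regular $g$ a space of depth $k$ has dimension $\dim X-(k+N+1)$, and
\begin{equation}\label{eq:dim}
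\dim\M_\tau(a;b)=|a|-|b|-1-e(\tau).
\end{equation}

\subsection{Transversality and compactness}

\begin{lemma}
Every admissible metric has arbitrarily small perturbations that are regular and admissible.
\end{lemma}

\begin{proof}
Use a separable Banach space of smooth bounded perturbations containing a dense set of compactly supported ones. The case $n=1$ is standard. By the Sard--Smale theorem and induction on $\tau$, it suffices to consider a solution whose subtrees are transversally cut out. We must show that the conditions at its top vertex become transverse when $g$ varies. Near a noncritical point, a variation of $g$ changes $\nabla w$ arbitrarily.

Let $y_1,\dots,y_p$ be the initial points of the outgoing edges at the top vertex. They lie over one point of $M$, so at most one of them, say $y_j$, is critical. Its edge is then constant. Remove $y_j$ from the list and, if its edge is internal, insert the initial points of the edges leaving its lower vertex. The resulting points $z_i=(x,e,e')$ are noncritical, because $F$ is generic. They are distinct, because the intervals $[F(x,e'),F(x,e)]$ have positive length and disjoint interiors.

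Vary $g$ near a point of the edge leaving $z_i$, close to $z_i$. This moves $z_i$ in any direction while fixing the rest of its subtree. It can affect the subtree at another $z_l$ only if $w(z_l)>w(z_i)$. By triangularity, all $z_i$ can be moved independently. Hence we can move the noncritical $y_i$ independently while fixing $y_j$. The manifold of matching tuples submerses onto each factor $X$, so the matching condition becomes transverse.

Finally, consider the condition imposed by $W^u(a)$. If the root edge is nonconstant, a variation near one of its points moves $W^u(a)$ in any direction. It does not affect the other edges, on which $w$ is smaller. If the root edge is constant, no $y_i$ is critical, and all of them can be moved freely.
\end{proof}

From now on $g$ is regular.

\begin{lemma}\label{lem:compact}
Consider a sequence in $\M_\tau(a;b)$, or a sequence in $S_\tau(b)$ or $T_\tau(b)$ with $w$ bounded on the evaluation points. A subsequence converges to a tree in which some edges may have length zero or be broken at Reeb chords. If $\tau$ is binary and the limit has exactly one such degeneration, then near it the completed space is a topological manifold with boundary.
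\end{lemma}

\begin{proof}
On every edge $\rho\leq w\leq C$, for a fixed $C$. Outside a compact set $|\nabla w|\geq c>0$, so the part of an edge lying there has length at most $C/c$. The metric is complete, and a vertex is determined by the initial points of its outgoing edges. Induction from the leaves therefore confines the trees to a compact set. The usual compactness theorem for gradient trajectories now applies to each edge.

If one edge has length zero, the collar comes from the implicit function theorem and the regularity of the contracted type. If one edge breaks at $c$, we use the solution of Shilnikov's boundary value problem \cite{Deng}; see also \cite{FW}. Trajectories of large duration $T$ near $c$ are parametrized by the stable coordinates of their initial point and the unstable coordinates of their final point. As $T\to\infty$, their endpoints converge in $C^1$ to parametrizations of the local stable and unstable manifolds.

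So the nearby trees are the solutions of a finite system of equations that depends continuously in $C^1$ on $T\in[T_0,\infty]$. At $T=\infty$ the system is transverse, by regularity of the two pieces. This gives the collar.
\end{proof}

\subsection{The differential}
Let $\M(a;b)$ and $S(b)$ be the unions of $\M_\tau(a;b)$ and $S_\tau(b)$ over binary $\tau$. Let $\A_F$ be the tensor algebra on the Reeb chords, and define a derivation by
\[
da=\sum_{|b|=|a|-1}\#\M(a;b)\,b .
\]

\begin{theorem}\label{thm:d2}
$(\A_F,d)$ is an augmented free DGA. Its linearized homology is the generating family homology of $F$.
\end{theorem}

\begin{proof}
A flow tree has $\sum w(b_i)\leq w(a)$, so only finitely many words occur. By \eqref{eq:dim}, each degeneration lowers the dimension by at least one. Hence the zero-dimensional spaces are finite.

If $|b|=|a|-2$, then $\M(a;b)$ completes to a compact $1$-manifold. Its broken ends are counted by the coefficient of $b$ in $d^2a$. Its other ends have an internal edge of length zero. These occur in pairs, since a vertex with three outgoing edges has two binary resolutions. Thus $d^2=0$.

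The linear part of $d$ is the Morse differential of $w$ on its positive critical points. Up to the shift by $N+1$, it computes $H_*(\{w\geq\delta\},\{w=\delta\})$ for $0<\delta<\rho$, which is the generating family homology.
\end{proof}

Let $Z^k\subset X$ be the union of the images of all spaces $S_\tau(b)$ and $T_\tau(b)$ of depth at least $k$. Let $T(b',b'')$ be the fiber product of $S(b')$ and $S(b'')$ over the matching condition.

\begin{lemma}\label{lem:boundary}
Each $Z^k\cap\{w\leq C\}$ is compact. If $y_1\in Z^{k_1}$ and $y_2\in Z^{k_2}$ match, their composite lies in $Z^{k_1+k_2+1}$. Over $X\setminus Z^{|b|+2}$, the completion of $S(b)$ is a properly mapped manifold with boundary, and modulo $2$
\begin{equation}\label{eq:boundary}
\partial S(b)=\sum_{b=b'b''}T(b',b'')+\sum_{b'}\langle db',b\rangle\,S(b').
\end{equation}
\end{lemma}

\begin{proof}
In a limit of partial trees, consider the component containing the initial point. It is again a partial tree, and by \eqref{eq:dim} each degeneration raises its depth by at least one. This proves compactness. The second claim follows by joining two partial trees at a new vertex and contracting any edges of length zero.

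A limit of elements of $S(b)$ that evaluates outside $Z^{|b|+2}$ has at most one degeneration. A root edge of length zero gives the first sum in \eqref{eq:boundary}. Breaking off one rigid tree gives the second. Internal edges of length zero cancel in pairs.
\end{proof}

\section{Comparing flow trees with singular chains}\label{sec:inv}

We now compare $\A_F$ with a DGA whose definition involves no metric. The invariance of $\A_F$ will follow.

\subsection{A singular chain model}
Let $C(Y)$ denote the locally finite singular chains of $Y$. The shuffle product $\times$ is strictly associative and, modulo $2$, strictly commutative. Fix a locally finite fundamental cycle $[\R^N]$ and numbers $0<\kappa<\theta<\rho$. On $X^n$ put
\[
A_n=\{\,w(y_i)\leq\theta\text{ for some }i\,\},\qquad \ell=\sum_i\big(w(y_i)-\kappa\big),
\]
and define
\[
\Ss_n^c=C\big(A_n\cup\{\ell\leq c\}\big)/C(A_n),\qquad \Ss^c=\bigoplus_{n\geq0}\Ss^c_n,\qquad \Ss=\bigcup_c\Ss^c.
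\]
We call $n$ the \emph{length} and $c$ the \emph{level}. A $j$-dimensional chain of length $n$ has degree $j-n(N+1)$. Note that $\Ss_0=\Z_2$, and that $\Ss^c_n=0$ if $n\geq1$ and $c\leq n(\theta-\kappa)$. Put $\Ss^{<c}=\bigcup_{c'<c}\Ss^{c'}$.

Let $\Delta_i:X^n\times\R^N\to X^{n+1}$ replace $y_i=(x,e_1,e_2)$ by the pair $(x,e_1,e),(x,e,e_2)$. This map is proper, sends $A_n\times\R^N$ into $A_{n+1}$, and lowers $\ell$ by $\kappa$. Set
\[
\delta\sigma=\sum_i(\Delta_i)_*(\sigma\times[\R^N]),\qquad d=\partial+\delta .
\]
The operator $\delta$ is a derivation for $\times$ and commutes with $\partial$. Also $\delta^2=0$, because every double splitting occurs in two orders. So $\Ss$ is a filtered DGA.

Give a word $b$ the height $h(b)=\sum(w(b_i)-\kappa)$, and let $\A_F^{<c}$ be spanned by the words of height less than $c$. The differential strictly lowers height.

Normalize $-\nabla w$ to be bounded, and cut it off below $w=\theta/2$. The product flow on $X^n$ is proper and preserves $A_n$. Outside $A_n$ it lowers $\ell$ at a definite rate away from the critical points, which are the words of length $n$. Morse theory therefore applies. The homology of $(\Ss^c_n,\partial)$ changes only at heights of such words, and there the relative homology has a basis of products of descending disks.

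Let $Z_n^k=\bigcup_{k_1+\dots+k_n\geq k}Z^{k_1}\times\dots\times Z^{k_n}$. This is a closed set disjoint from $A_n$, and it meets each $\{\ell\leq c\}$ in a compact set. It is a countable union of smooth images of manifolds of codimension at least $k+n(N+1)$.

A chain $\sigma\in\Ss_n$ of degree $k$ is \emph{allowable} if $\sigma$ misses $Z_n^{k+1}$ and $\partial\sigma$ misses $Z^k_n$. For such a chain put
\[
\nu(\sigma)=\sum\big\langle\sigma,\,S(b^1)\times\dots\times S(b^n)\big\rangle\;b^1\cdots b^n\in\A_F ,
\]
summed over $n$-tuples of nonempty words of total degree $k$. The brackets denote the mod $2$ intersection number. It is defined because $\sigma$ misses the frontier of this product and $\partial\sigma$ misses its closure.

\begin{proposition}\label{prop:model}
The allowable chains span a sub-DGA $\Ss_\al$, and $\nu$ is a DGA map. For every $c$, both maps in
\[
\Ss^{<c}\longleftarrow\Ss_\al^{<c}\overset{\nu}{\longrightarrow}\A_F^{<c}
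\]
are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Allowable chains are closed under $\partial$ and $\times$ by definition. They are closed under $\delta$ by the second claim of Lemma \ref{lem:boundary}.

The map $\nu$ is multiplicative. Indeed, intersection numbers multiply when the degrees of the factors agree, and otherwise one of the two intersections is empty.

Splitting the $i$-th entry of $\sigma$ and intersecting with $S(b')\times S(b'')$ is the same as intersecting that entry with $T(b',b'')$. Hence \eqref{eq:boundary} gives $\nu(\partial\sigma)=\nu(\delta\sigma)+d\nu(\sigma)$, so $\nu$ is a chain map. It is filtered because $w-\kappa\geq h(b)$ on the image of $S(b)$.

At each level the length is bounded, and neither map lowers it. So it suffices to check the parts that preserve length, with differential $\partial$. By general position, a cycle of degree $k$ can be moved off $Z_n^{k+1}$. Likewise, a chain bounding an allowable cycle of degree $k$ can be moved off $Z_n^{k+2}$ relative to its boundary. These moves are small and compactly supported, so they keep the level below $c$. Thus the inclusion is a quasi-isomorphism.

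The length-preserving part of $\nu$ intersects with products of stable manifolds. In the relative homology at a critical height, it sends each product of descending disks to the corresponding word. The five lemma finishes the proof.
\end{proof}

\subsection{Changing the metric and the Legendrian}

\begin{theorem}\label{thm:inv}
Up to $\cong$, the DGA $\A_F$ is independent of the regular metric and is unchanged by equivalence of generating families. If generic families $F_0$ and $F_1$ are joined by a controlled path, then $\A_{F_0}\sim\A_{F_1}$.
\end{theorem}

\begin{proof}
Let $F$ and $F'$ be generic families on the same space, with regular metrics. Suppose that all their chords are longer than $\rho$ and that $|w-w'|\leq\eta<\rho/100$. Suppose also that there are numbers $\rho/2<c_0<c_1<\cdots$ with the following properties:
\begin{itemize}
\item $c_0<\rho$, and the last $c_j$ exceeds all critical values;
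\item consecutive $c_j$ differ by less than $\rho/4$;
\item no critical value of $w$ or $w'$ is within $4\eta$ of any $c_j$.
\end{itemize}
We claim that $\A_F\sim\A_{F'}$.

Form $\Ss$ with $\theta=\rho/4$ and $\kappa=\rho/8$, and form $\Ss'$ with $\theta+\eta$ and $\kappa+\eta$. The identity of $X$ induces a filtered DGA map $\Ss\to\Ss'$.

Raise the heights of the generators of $\A_F$ by a positive amount less than $\eta$, so small that $d$ still lowers height. We use Lemma \ref{lem:lift} with the filtrations ``$<c$''. First lift the identity of $\A_F$ through $\nu$ to $\Ss_\al$. Map the result to $\Ss'$, lift it to $\Ss'_\al$, and apply $\nu'$. This gives a DGA map $f:\A_F\to\A_{F'}$ without constant terms.

By the height bound, a linear term of $f(a)$ has length less than $w(a)+2\eta$. Every letter of a nonlinear term has length less than $w(a)-\rho/2$. Let layer $j$ consist of the chords with length in $(c_{j-1},c_j)$. Then $d$ and $f$ have the triangular form required in Lemma \ref{lem:layers}.

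The length-one parts of the homotopies $K$ show that, on the homology of layer $j$, the map $f$ is induced by the inclusion
\[
(\{w\leq c_j\},\{w\leq c_{j-1}\})\subset(\{w'\leq c_j+\eta\},\{w'\leq c_{j-1}+\eta\}).
\]
For $c=c_{j-1}$ and $c=c_j$ we have
\[
\{w\leq c\}\subset\{w'\leq c+\eta\}\subset\{w\leq c+2\eta\}\subset\{w'\leq c+3\eta\},
\]
and each composite of two consecutive inclusions is a proper homotopy equivalence. So the map on layer homology is an isomorphism, and the claim follows.

If $F'=F$, choose the $c_j$ to separate the distinct critical values, and take $\eta$ small. The layers then have zero differential, so $\A_F$ is independent of the metric up to $\cong$.

A fiber-preserving diffeomorphism carries flow trees to flow trees for the transported metric. For a stabilization by $Q=|v^+|^2-|v^-|^2$, use the product of $g$ with the Euclidean metric. By induction on $\tau$, the new space $S_\tau(b)$ is the old one times $\{v_1^-=v_2^+=0\}$. At a vertex, the matching condition forces each intermediate variable $v$ to vanish, transversally. The new $W^u(a)$ is the old one times $\{v_1^+=v_2^-=0\}$. So the product metric is regular and has the same flow trees.

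Finally, let $F_t$ be a controlled path. For any $t_0$, Sard's theorem provides suitable regular values $c_j$ of $w_{t_0}$. The Legendrians are embedded, so $\rho$ may be chosen uniformly near $t_0$. The claim then applies to any two generic families obtained by slightly perturbing $F_t$, with $t$ near $t_0$, on a fixed compact set. Generic families are dense and $[0,1]$ is connected, so the theorem follows.
\end{proof}

\subsection{Changing the generating family}

\begin{theorem}\label{thm:indep}
Let $F$ and $F'$ be generic controlled generating families for the same connected Legendrian $L$. Then $\A_F$ and $\A_{F'}$ are stable tame isomorphic, possibly by a map with constant terms.
\end{theorem}

\begin{proof}
Stabilize so that both fibers are $\R^N$. Choose $0<\varepsilon<\rho/4$. Consider the family with fiber $\R^N\sqcup\R^N$ that equals $F$ on the first copy and $F'-\varepsilon$ on the second. Section \ref{sec:trees} applies to such a fiber without change.

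The space $X$ now has four pieces $X_{ij}$. On $X_{12}$, the function $w$ has a nondegenerate critical point $a^{12}$ with value $w(a)+\varepsilon$ for each chord $a$ of $L$. It also has a Morse--Bott critical manifold, a copy of $L$, with value $\varepsilon$. Its index $i_0$ is constant because $L$ is connected. Let $U$ be its stable disk bundle.

Perturb the family slightly to make it generic. By Theorem \ref{thm:inv}, this does not change the classes of $\A_F$ and $\A_{F'}$. The critical manifold splits into \emph{short} chords $y$, on which $d$ is linear. By Morse theory, $U$ is homologous, as a relative cycle in a thin slice around the level $\varepsilon$, to $\sum u(y)W^s(y)$ for a homogeneous cocycle $u$. Extend $u$ by zero to the chords $a^{12}$.

The chords in $X_{21}$ generate a differential ideal; divide by it. The chords $a\in X_{11}$ and $a'\in X_{22}$ then generate $\A_F$ and $\A_{F'}$. For a chord $z\in X_{12}$, the differential has the form $dz=\sum\alpha z'\beta$ with $\alpha\in\A_F$, $z'\in X_{12}$ and $\beta\in\A_{F'}$. In the free product $\A_F*\A_{F'}$ put
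\[
R_z=\sum u(z')\,\alpha\beta .
\]
This vanishes for short $z$. The equation $d^2z=0$ gives $dR_z=\sum\alpha R_{z'}\beta$. So the elements $R_{a^{12}}$ generate a differential ideal $I$. We claim that
\begin{equation}\label{eq:unit}
R_{a^{12}}=a+a'+(\text{a polynomial in chords of $L$ shorter than }a).
\end{equation}
Granting this, $(\A_F*\A_{F'})/I$ is freely generated by the chords $a$, so it equals $\A_F$. The map into it from $\A_{F'}$ is triangular, hence tame, and the theorem follows.

By the bound on lengths, to prove \eqref{eq:unit} we need only find the coefficients of the single letters $b$ and $b'$ with the same length as $a$ in $L$. We treat $b$; the other case is symmetric. Its coefficient is the intersection number of $\delta\sigma$ with $W^s(b)\times\sum u(y)W^s(y)$, where $\sigma$ is the descending disk of $a^{12}$. This number depends only on the classes of the three chains in thin slices around the levels $w(a)+\varepsilon$, $w(a)$ and $\varepsilon$. So we may compute it before perturbing, with $U$ as the last factor.

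We have $w\leq w(a)+\varepsilon$ on $\sigma$, while $w\geq w(a)$ on $W^s(b)$ and $w\geq\varepsilon$ on $U$. At an intersection point all three are equalities. Hence there is no such point for $b\neq a$, and exactly one for $b=a$.

At that point of $M\times(\R^N)^3$, the Hessian of $w$ on the composite is the sum of the Hessians on the two factors. Take a tangent vector whose three images are tangent to $\sigma$, $W^s(a)$ and $U$. The first Hessian is nonpositive on it and the other two are nonnegative, so all three vanish. Its images in $T\sigma$ and $TW^s(a)$ are therefore zero, and so the vector is zero.

Counting dimensions gives $\ind(a^{12})+N\leq\ind(a)+i_0$. The same argument for $-w$ gives the reverse inequality. So the intersection is transverse, and the coefficient of $a$ is $1$.
\end{proof}

\section{Morse complex sequences with coefficients in a DGA}\label{sec:MCS}

In this section the front is nearly plat, and we use the notation of Section \ref{sec:CE}.

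\subsection{Sequences and DGA maps}

\begin{definition}
Let $R$ be a DGA. An \emph{$R$-valued sequence} consists of flat matrices $D_t^\pm$ and unipotent matrices $\Phi_t:D_t^-\to D_t^+$ over $R$, for $0\leq t\leq r$. At the crossing $q_t$ we require
\[
(D^+_{t-1})_{k,k+1}=0,\qquad D_t^-=PD^+_{t-1}P.
\]
At the two ends we require $(D_0^-)_{2i-1,2i}=(D_r^+)_{2i-1,2i}=1$ for all $i$. We put
\[
\varphi(q_t)=(\Phi_{t-1})_{k,k+1},\qquad\varphi(c_i)=(\Phi_r)_{2i-1,2i}.
\]
\end{definition}

An MCS \cite[Definition 4.2]{HR} gives a $\Z_2$-valued sequence. The $D_t^\pm$ are its differentials at the two ends of region $t$. The matrix $\Phi_t$ is the product, from left to right, of the matrices $1+E_{ij}$ of the handleslide marks in that region. The end conditions hold because the entry joining the two strands of a cusp is $1$, and neither handleslides nor the other cusps change it.

\begin{proposition}\label{prop:sweep}
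An $R$-valued sequence determines a DGA map $\psi:\A(L)\to R$, naturally in $R$. The difference $\psi(a)-\varphi(a)$ is a polynomial in the entries of $D_0^-$ and of the $\Phi_t$ for regions left of the one belonging to $a$. Its degree is bounded in terms of $r$ and $s$.
\end{proposition}

\begin{proof}
We construct $\psi$ together with unipotent matrices $U_t:\psi(\Lambda_t)\to D_t^-$. Let row $2i-1$ of $U_0$ be that of the identity matrix, and let row $2i$ be row $2i-1$ of $D_0^-$. The end condition makes $U_0$ unipotent, and $dD_0^-=(D_0^-)^2$ gives $U_0:\Lambda_0\to D_0^-$.

Given $U_{t-1}$, put $V=U_{t-1}\Phi_{t-1}$ and $\psi(q_t)=V_{k,k+1}$. Equations \eqref{eq:super} and \eqref{eq:CE} give $d\psi(q_t)=\psi(\partial q_t)$. The matrix $(1+\psi(q_t)E_{k,k+1})V$ has zero $(k,k+1)$ entry. Its conjugate by $P$ is therefore unipotent, and by \eqref{eq:CE} it serves as $U_t$.

Finally, put $\psi(c_i)=(U_r\Phi_r)_{2i-1,2i}$. By \eqref{eq:super},
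\[
d\psi(c_i)=\psi(\Lambda_r)_{2i-1,2i}+1=\psi(\partial c_i).
\]
In each case $\psi(a)-\varphi(a)$ is an entry of some $U_t$, which has the stated form.
\end{proof}

For $R=\Z_2$, the map $\psi$ is an augmentation. When the sequence comes from an MCS $\C$, we call it $\epsilon_\C$.

\subsection{Chord paths}
The algebra $\A_\C$ is free on $Q(L)$. Its differential counts chord paths with convex corners \cite[Definitions 5.1 and 5.2]{HR}. These are sequences of vertical segments that start at a generator, move left, and end at a crossing.

On a vertical line in $[x_-,x_+]$, let $B$ be the matrix of the differential of $\C$. Let $\Gamma_{ij}$ be the sum of the words of all chord paths that start at the segment joining strands $i$ and $j$ on that line. The rules for chord paths then read as follows, where a prime means the right side of a tangle.
\begin{itemize}
\item Left of the first crossing, $\Gamma=0$.
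\item At a handleslide, $\Gamma'=(1+E_{ij})\Gamma(1+E_{ij})$.
\item At a crossing $q$, we have $dq=\Gamma_{k,k+1}$ and $\Gamma'_{k,k+1}=0$. For $i<k$ and $j>k+1$,
\[
\Gamma'_{ik}=\Gamma_{i,k+1}+(\Gamma_{ik}+B_{ik})q,\qquad \Gamma'_{k+1,j}=\Gamma_{kj}+q(\Gamma_{k+1,j}+B_{k+1,j}).
\]
The other entries follow the strands.
\item At $x_+$, we have $dc_i=\Gamma_{2i-1,2i}$, since a segment between adjacent strands cannot jump along a handleslide.
\end{itemize}
In the third rule, the terms containing $q$ count convex corners at $q$ and paths that end at $q$.

\begin{theorem}\label{thm:MCS}
For every MCS $\C$ on a nearly plat front, $\A_\C\cong(\A(L),\partial^{\epsilon_\C})$. If $\C$ and $\C'$ are equivalent, then $\A_\C\cong\A_{\C'}$.
\end{theorem}

\begin{proof}
Put $D=B+\Gamma$. The rules say that $D'=D\cdot(1+E_{ij})$ at a handleslide, and that $D'=P(D\cdot(1+qE_{k,k+1}))P$ at a crossing. They also say that $dq=D_{k,k+1}$ and $dc_i=1+D_{2i-1,2i}$. By induction from the left, all these matrices are flat.

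We therefore obtain an $\A_\C$-valued sequence as follows. Take the sequence of $\C$, and multiply each $\Phi_{t-1}$ on the right by $1+q_tE_{k,k+1}$. Multiply $\Phi_r$ on the right by $1+\sum_ic_iE_{2i-1,2i}$. The constant terms of the result form the sequence of $\C$.

This sequence is \emph{triangular}, meaning that:
\begin{itemize}
\item $D_0^-$ is constant;
\item for $t<r$, the matrices $\Phi_t$ and $D_t^\pm$ involve only $q_1,\dots,q_{t+1}$;
\item $\varphi(a)-a$ involves only crossings left of $a$.
\end{itemize}
For any triangular sequence, Proposition \ref{prop:sweep} shows that $\psi(a)-a$ involves only crossings left of $a$. So $\psi$ is a tame isomorphism. By naturality, its constant terms are the augmentation of the constant terms of the sequence. This proves the first assertion.

For the second, consider the following operations on sequences. Here $G$ is a constant unipotent matrix, and $K$ is a constant strictly upper triangular matrix with $K_{ij}=0$ unless $\mu_j=\mu_i+1$.
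\begin{enumerate}
\item At the crossing $q_t$, if $G_{k,k+1}=0$, replace $\Phi_{t-1}$ by $\Phi_{t-1}G$ and $\Phi_t$ by $PG^{-1}P\,\Phi_t$. Conjugate $D^+_{t-1}$ and $D_t^-$ accordingly.
\item Replace $\Phi_0$ by $G^{-1}\Phi_0$, or $\Phi_r$ by $\Phi_rG$. Conjugate $D_0^-$ or $D_r^+$ accordingly.
\item Replace $\Phi_t$ by $\Phi_t+D_t^-K+KD_t^+$.
\end{enumerate}
Each operation changes superdiagonal entries by constants at most, preserves triangularity, and commutes with taking constant terms.

The MCS moves \cite[Section 4.3]{HR} are local, and they act on the $\Z_2$-valued sequence through these operations. Moves 1--6 are relations among elementary matrices, and do not change it. Passing a handleslide through a crossing is (1). Moving $x_\pm$ past a handleslide is (2), and after such moves we may assume that a move at a cusp takes place outside $[x_-,x_+]$. Move 15 inserts a factor $1+BE_{ij}+E_{ij}B$ into a product $\Phi_t=\Phi'\Phi''$. This is (3) with $K=\Phi'E_{ij}\Phi''$.

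Now suppose $\C'$ is equivalent to $\C$, and apply the corresponding operations to the $\A_\C$-valued sequence. The result is triangular, and its constant terms form the sequence of $\C'$. Hence $\A_\C\cong(\A(L),\partial^{\epsilon_{\C'}})\cong\A_{\C'}$.
\end{proof}

If $\C$ is in $A$-form, then every $U_t$ is the identity and $\psi(a)=a+\epsilon_\C(a)$. This recovers \cite[Theorem 7.3]{HR}.

\section{Relating the generating family DGA to the Chekanov--Eliashberg DGA}\label{sec:knots}

Now let $M=\R$. When the front is nearly plat, choose a generic family of fiber metrics $g_x$, Euclidean for large $|e|$. The Morse complexes and handleslides of the pairs $(f_x,g_x)$ form an MCS $\C(F,g)$ \cite[Proposition 4.6]{HR}. The Maslov potential is the Morse index.

\begin{theorem}\label{thm:CE}
Let $F$ be a generic linear at infinity generating family for a Legendrian link $L\subset\R^3$. Then $\A_F\sim(\A(L),\partial^\epsilon)$ for some augmentation $\epsilon$. If the front is nearly plat, one can take $\epsilon=\epsilon_{\C(F,g)}$, and hence $\A_F\sim\A_{\C(F,g)}$.
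\end{theorem}

We will extend the sequence of $\C(F,g)$ to an $\Ss$-valued sequence, and then compute the leading term of the resulting map $\A(L)\to\Ss$. Until the end of the section the front is nearly plat. Of the behavior of $F$ at infinity, we use only that $F$ is controlled and linear for large $|e|$.

\subsection{Stretching the front}
Write $z_1\geq\dots\geq z_{2s}$ for the heights of the strands, and $p_i(x)$ for the corresponding critical points of $f_x$.

In Ng's construction \cite{Ng}, the slopes of the strands decrease from top to bottom, except that two strands exchange slopes before they cross or meet at a right cusp. Make each successive stretch very long, and let the pairs ending at right cusps shrink side by side. This gives a front with the same sequence of singularities and the following properties.
\begin{enumerate}
\item[(N1)] The Reeb chords lie over distinct points, and there is exactly one for each $a\in Q(L)$. It joins the two strands that meet at $a$. It is the unique maximum of their distance in the region belonging to $a$, and this maximum is nondegenerate.
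\item[(N2)] At $x_\pm$ we have $z_{2i-1}-z_{2i}<1/4$ for all $i$.
\item[(N3)] The chord lengths differ pairwise by at least $1$, and $w(a)>C(\omega+1)$. Here $\omega$ is the maximum of $z_1-z_{2s}$ between $x_-$ and the left end of the region belonging to $a$, and $C$ is a large constant depending only on $r$ and $s$.
\end{enumerate}
By (N1), the two gradings on $Q(L)$ agree.

We may assume that the front of $F$ has these properties. To see this, reparametrize $x$ in the stretched front so that its singularities and the lines $x_\pm$ have the same $x$-coordinates as in the given front. There is then a function $Y(x,z)$, with $\partial_zY>0$ and $Y=z$ outside a compact set, that carries one front to the other.

Indeed, near a crossing or a cusp a function affine in $z$ does this, because the two strands of a cusp have the form $m(x)\pm|x-x_0|^{3/2}n(x)$ with $m,n$ smooth and $n>0$. The conditions on $Y$ are convex, so local solutions patch together.

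The families $(1-t)F+tY(x,F)$ form a controlled path, and they all have the same fiberwise gradient lines. So replacing $F$ by $Y(x,F)$ changes neither $\C(F,g)$ nor, by Theorem \ref{thm:inv}, the class of $\A_F$.

We take $\theta=1/2$ and $0<2\eta<\kappa<1/8$. The numbers $\kappa$ and $\eta$ will be made smaller in Lemma \ref{lem:leading}.

\subsection{Chains representing the Morse complexes}
The next lemma restates classical Morse theory at the chain level. We collect chains indexed by strands into column vectors.

\begin{lemma}\label{lem:classical}
There is a partition of $[x_-,x_+]$, containing the crossings and any given finite set of generic points, with the following properties.
\begin{enumerate}
\item At each partition point $x$ there are chains $u_i\in C(\{f_x\leq z_i\})$ with $\partial u=Bu$, where $B$ is the Morse differential. Modulo chains at lower levels, $u_i$ is the descending disk of $p_i$.
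\item On each step $J=[x,x']$ we have $|f_y-f_{x'}|\leq\eta$ for all $y\in J$. There are chains $\sigma_i$ in $J\times\{f_{x'}\leq z_i(x)+\eta\}$ with
\[
\partial\sigma=u+Hu'+B\sigma .
\]
Here primes refer to $x'$. The step contains at most one handleslide, and $H$ is its matrix, or the identity if there is none.
\end{enumerate}
\end{lemma}

\begin{proof}
By genericity, no gradient trajectory of any $f_y$ raises the index. So its flow has a Lyapunov function whose critical values are ordered by index \cite[Section 4]{Milnor}. The sublevel sets of this function give closed sets $N_{-1}\subset N_0\subset\cdots$, with the flow pointing inward along their boundaries. The set $N_j$ contains exactly the critical points of index at most $j$.

For a regular value $c$, put $N_j^c=N_j\cap\{f_y\leq c\}$. The set $N^c_{-1}$ is a product with a half-line, so its locally finite homology vanishes. The homology of $(N^c_j,N^c_{j-1})$ is concentrated in degree $j$, with a basis given by the critical points of index $j$ below $c$. Hence
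\begin{equation}\label{eq:inject}
H_j(N_j^c)\to H_j(N_j^c,N_{j-1}^c)\quad\text{is injective.}
\end{equation}

Take one value of $c$ slightly above each critical value of $f_y$. The same sets then serve for the flows of all nearby $f_x$. Choose the partition so fine that one such filtration serves for each step, and so that the bound in (2) holds. Where there is no handleslide, the descending disks identify the cellular complex of the filtration with the Morse complex. The bases at the two ends of a step differ by $H$; see \cite[Section 7]{Milnor} and \cite{Laudenbach}.

At a partition point, intersect the filtrations of the two adjacent steps. The result has the same properties. We construct $u_i$ by induction on the index, starting from a relative cycle in $N_{\mu_i}\cap\{f_x\leq z_i\}$ that represents the descending disk. The cycle $\partial u_i+(Bu)_i$ lies in $N_{\mu_i-1}$, below the level $z_i$, and has zero relative class. By \eqref{eq:inject} it bounds there, and we correct $u_i$ accordingly.

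Similarly, $u_i+(Hu')_i+(B\sigma)_i$ is a cycle in $J\times N^c_{\mu_i}$, for $c$ slightly above $z_i$. Its relative class is zero by the description of $H$. So it bounds a chain $\sigma_i$ in that set.
\end{proof}

\subsection{An $\Ss$-valued sequence}
For an interval or a point $J$, define $\Pp(J)$ in the same way as $\Ss$, with $(X^n,A_n)$ replaced by $(X^n,A_n)\times J\times\R^N$. We take the product over $n$ instead of the sum. The operator $\delta$ gets one further term, which replaces the last entry $(x,e)$ by the pair $(x,e,e'),(x,e')$. As before $d^2=0$, and $\Pp(J)$ is a left differential graded $\Ss$-module.

Filter $\Pp(x)$ by the function $\ell+f_x$. For a step $J=[x,x']$, filter $\Pp(J)$ by $\ell+f_{x'}$. The differential preserves these filtrations, because $2\eta<\kappa$. We have $\Pp(x)^c\subset\Pp(J)^{c+\eta}$. The inclusion $\Pp(x')^c\subset\Pp(J)^c$ is a quasi-isomorphism in each length.

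\begin{lemma}\label{lem:twisted}
At each partition point there are elements $\hat u_i\in\Pp(x)^{z_i}$ and a flat matrix $D$ over $\Ss$ with $d\hat u=D\hat u$. The entry $D_{ij}$ lies in $\Ss^{z_i-z_j}$, and it vanishes unless $z_i>z_j$.

On each step there are a unipotent matrix $\Phi:D\to D'$ and elements $\hat\sigma_i\in\Pp(J)^{z_i(x)+\eta}$ such that $\Phi_{ij}\in\Ss^{z_i(x)-z_j(x)+2\eta}$ and
\begin{equation}\label{eq:transport}
d\hat\sigma=\hat u+\Phi\hat u'+D\hat\sigma .
\end{equation}
The length-zero parts of $\hat u,D,\Phi,\hat\sigma$ are $u,B,H,\sigma$.
\end{lemma}

\begin{proof}
Fix $n$ and $c$, and consider the map
\[
\bigoplus_j\Ss_n^{c-z_j}\to\Pp_n(x)^c,\qquad(r_j)\mapsto\sum r_j\times u_j .
\]
The source has the differential given by $\partial$ and $B$, and the target has $\partial$. This map is a quasi-isomorphism, by Morse theory for $\ell+f_x$. Indeed, both sides are acyclic for very negative $c$, the target because the relevant pair is a product with a half-line. At each critical level the map matches the bases of descending disks.

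Once $\hat u_j$ and the rows $D_j$ are known for all $z_j\leq c$, they define a chain map
\[
\bigoplus_j\Ss^{c-z_j}\to\Pp(x)^c,\qquad (r_j)\mapsto\sum r_j\hat u_j ,
\]
where the source has the differential $r\mapsto dr+rD$. Its length-preserving part is the map above. The length filtrations are complete, so the positive-length part of its cone is acyclic.

We now work upward from the bottom strand. The pair $((BD)_i,\,du_i+(B\hat u)_i)$ is a cycle in this cone at a level $c<z_i$, and its length-zero part vanishes. Let $(\Gamma_i,v)$ be a primitive of positive length. Then $\hat u_i=u_i+v$ and $D_i=B_i+\Gamma_i$ satisfy $d\hat u_i=D_i\hat u$ and $dD_i=D_iD$.

For a step, use the corresponding map from $\bigoplus_j\Ss^{c-z'_j}$ to $\Pp(J)^c$, with $c=z_i(x)+\eta$. Suppose the lower rows are constructed. Then $((D\Phi)_i,\,\hat u_i+(D\hat\sigma)_i)$ is a cycle in the cone, and its length-zero part is the boundary of $(H_i,\sigma_i)$. So it has a primitive $(\Phi_i,\hat\sigma_i)$ with this length-zero part. This gives \eqref{eq:transport} and $\Phi:D\to D'$.

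An element of $\Ss$ of level at most $\theta-\kappa$ is constant. Hence $\Phi_{ij}=H_{ij}$ for $j\leq i$, and $\Phi$ is unipotent.
\end{proof}

Multiply the matrices $\Phi$ over the steps in each region. At a crossing $z_k=z_{k+1}$, so $D_{k,k+1}=0$. At $x_\pm$, the entries $D_{2i-1,2i}$ are constant by (N2), so they equal $B_{2i-1,2i}=1$. We have thus obtained an $\Ss$-valued sequence whose constant terms form the sequence of $\C(F,g)$.

Proposition \ref{prop:sweep} gives a DGA map $\psi:\A(L)\to\Ss$ with constant terms $\epsilon=\epsilon_{\C(F,g)}$. By \eqref{eq:super} and (N1), $\varphi(a)$ has level at most $w(a)+2\eta$. Each entry of a matrix $\Phi_t$ is a sum of products of at most $2s$ entries from single steps. So (N3) shows that $\psi(a)-\varphi(a)$ has level less than $w(a)-1$.

\subsection{The leading term}
Subscripts $0$ and $1$ outside parentheses will denote the parts of length zero and one.

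\begin{lemma}\label{lem:leading}
If $\kappa$ and $\eta$ are small enough, then $\langle(\psi(a))_1,W^s(a)\rangle=1$ for every $a\in Q(L)$.
\end{lemma}

\begin{proof}
Let $a$ join strands $k$ and $k+1$, and put $\lambda=w(a)$. Choose a small interval $I$ around the base point of $a$, and a number $0<\zeta<1/2$, with two properties. First, the strands are more than $2\zeta$ apart over $I$. Second, $z_k-z_{k+1}\leq\lambda-\zeta$ at the ends of $I$ and on the rest of the region.

Take $\kappa,\eta\ll\zeta$, and include the ends of $I$ in the partition. We write $\lesssim$ for an inequality with an error bounded by a fixed multiple of $\kappa+\eta$.

Let $W_a=W^s(a)\cap\{w\leq\lambda+\zeta\}$. Let $W\subset I\times\R^N$ be the union of the ascending disks of $p_{k+1}(x)$, $x\in I$, up to the level $z_{k+1}(x)+\zeta$. On $W_a\times W$ we have
\begin{equation}\label{eq:lower}
w\geq\lambda,\qquad F\geq z_{k+1},
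\end{equation}
where $w$ is evaluated on the first factor and $F$ on the second. On the upper boundary, one of these inequalities holds with an excess of $\zeta$.

The chain $(\psi(a)-\varphi(a))_1$ misses $W_a$, and so do the contributions to $\varphi(a)$ from steps outside $I$. It remains to show that $\langle(\Phi_{k,k+1})_1,W_a\rangle=1$, where $\Phi$ is now the product over the steps in $I$.

Number these steps $1,2,\dots$, and put $\hat\sigma=\sum_j\Phi^{(1)}\cdots\Phi^{(j-1)}\hat\sigma^{(j)}$. The equations \eqref{eq:transport} telescope. So \eqref{eq:transport} holds in $\Pp(I)$, with $\hat u$ and $D$ taken at the left end of $I$ and $\hat u'$ at the right end. The length-one part of its $k$-th row is
\begin{equation}\label{eq:row}
\partial(\hat\sigma_k)_1+\delta(\hat\sigma_k)_0=\Big(\hat u_k+\hat u'_k+\sum_{j>k}\Phi_{kj}\hat u'_j+\sum_{j>k}D_{kj}\hat\sigma_j\Big)_1 .
\end{equation}
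We intersect both sides with $W_a\times W$. By \eqref{eq:lower}, the following terms miss it.
\begin{itemize}
\item Terms with a last factor indexed by a strand $j\geq k+2$, because there $F\lesssim z_{k+2}$.
\item The length-one parts of $\hat u_k$ and $\hat u_k'$, because there $w+F\lesssim z_k\leq z_{k+1}+\lambda-\zeta$.
\item Constant multiples of the length-one parts of $\hat u'_{k+1}$ and of the $\hat\sigma^{(j)}_{k+1}$, because there $w+F\lesssim z_{k+1}$.
\item The term $(D_{k,k+1})_1\times(\hat\sigma_{k+1})_0$, because there $w\lesssim\lambda-\zeta$.
\end{itemize}
Only $(\Phi_{k,k+1})_1\times u'_{k+1}$ remains on the right. Its intersection number is $\langle(\Phi_{k,k+1})_1,W_a\rangle$.

Each term of $(\hat\sigma_k)_1$ satisfies either $F\lesssim z_{k+2}$ or $w+F\lesssim z_{k+1}+\lambda$. So this chain misses the upper boundary of $W_a\times W$, and $\partial(\hat\sigma_k)_1$ has intersection number zero.

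It remains to treat $\delta(\hat\sigma_k)_0$. The chain $(\hat\sigma_k)_0$ lies in $\{F\lesssim z_k\}$. Its boundary is $u_k+u_k'$, modulo chains in $\{F\lesssim z_{k+1}\}$. Within $\{F\leq z_k+\zeta/2\}$, it is therefore homologous to the union $\sigma_*$ of the descending disks of $p_k(x)$, $x\in I$. This homology is relative to $\{F\leq z_k-\zeta/2\}$ and the two end fibers.

After splitting, the value of $w+F$ is the old value of $F$. So $\delta$ takes this homology to a chain that misses the upper boundary of $W_a\times W$, and takes the two relative sets to chains that miss $W_a\times W$ entirely. We may thus replace $(\hat\sigma_k)_0$ by $\sigma_*$.

The intersection number of $\delta\sigma_*$ with $W_a\times W$ equals that of $W_a$ with
\[
\Sigma=\{(x,e,e'):\ (x,e)\in\sigma_*,\ (x,e')\in W\}.
\]
This manifold has dimension $1+\mu_k+N-\mu_{k+1}=\ind(a)$. By (N1), $w|_\Sigma$ has a unique, nondegenerate maximum at $a$. On the other hand, $w|_{W_a}$ has a unique, nondegenerate minimum at $a$. So $\Sigma$ and $W_a$ meet only at $a$, and they do so transversally. The lemma follows.
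\end{proof}

\subsection{Proof of Theorem \ref{thm:CE}}
Give each generator $a$ of $(\A(L),\partial^\epsilon)$ the height $w(a)+1/4$. By (N3), the differential lowers height. The assignment $a\mapsto\psi(a)+\epsilon(a)$ is a DGA map from $(\A(L),\partial^\epsilon)$ to $\Ss$. It has no constant terms, and it sends $a$ into $\Ss^{<w(a)+1/4}$.

Lift this map to $\Ss_\al$ by Lemma \ref{lem:lift} and Proposition \ref{prop:model}, and compose with $\nu$. We obtain a DGA map
\[
f:(\A(L),\partial^\epsilon)\to\A_F
\]
in which every word of $f(a)$ has height less than $w(a)+1/4$. By (N3), $f(a)$ is a multiple of $a$ plus a polynomial in shorter chords.

The coefficient of $a$ is the intersection number of the length-one part of the lift with $W^s(a)$. The lift differs from $\psi(a)+\epsilon(a)$ by $dK(a)+K(\partial^\epsilon a)$. The length-one part of $K(\partial^\epsilon a)$ lies below $w(a)$. The length-one part of $K(a)$ lies in $\{w<w(a)+1/2\}$, where $W^s(a)$ is a properly embedded disk, so its boundary has intersection number zero.

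By Lemma \ref{lem:leading}, the coefficient of $a$ is therefore $1$. So $f$ is triangular, and $\A_F\cong(\A(L),\partial^\epsilon)$ for the stretched front. Together with Theorem \ref{thm:MCS}, this proves the theorem for nearly plat fronts.

For general $L$, choose a Legendrian isotopy to a generic nearly plat link $L_1$. The persistence theorem and Theorem \ref{thm:inv} give a family $F_1$ for $L_1$ with
\[
\A_F\sim\A_{F_1}\sim(\A(L_1),\partial^{\epsilon_1}).
\]
Stabilizations of $\A(L)$ and $\A(L_1)$ are tame isomorphic. Extend $\epsilon_1$ by zero and pull it back. On a stabilizing pair with $du=v$, the resulting augmentation vanishes on $v$. After composing with the automorphism $u\mapsto u+1$ if necessary, it vanishes on $u$ as well. Its restriction $\epsilon$ to $\A(L)$ then satisfies $(\A(L),\partial^\epsilon)\sim(\A(L_1),\partial^{\epsilon_1})\sim\A_F$. \qed

\end{document}
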